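# Sharp decay rates for waves coupled to a rough viscous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal decay rate for the heat–wave model of fluid–structure interaction with an arbitrary measurable interface, and for Kelvin–Voigt damping with an arbitrary bounded coefficient. Under the classical multiplier condition the rate is $t^{-2/3}$, and it is sharp in every dimension. For Lipschitz interfaces we obtain $t^{-1+\eta}$ for every $\eta>0$. We also find the sharp Kelvin–Voigt rate in each Hölder class $C^\alpha$, $\alpha<2$. In particular, geometric control does not imply exponential decay in any Hölder class below $C^{1,1}$.

## 1. Introduction

### 1.1 The two systems

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be bounded, connected and smooth. We impose Dirichlet conditions on $\partial\Omega$.

**(HW)** In the heat–wave system, $\Omega$ is split into a fluid $\Omega_f$ and a solid $\Omega_s$, and
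$$v_t=\Delta v\ \text{ in }\Omega_f,\qquad u_{tt}=\Delta u\ \text{ in }\Omega_s,\qquad v=u_t,\ \ \partial_\nu v=\partial_\nu u\ \text{ on the interface.}$$

**(KV)** The Kelvin–Voigt equation is $u_{tt}=\operatorname{div}(\nabla u+a\nabla u_t)$, with $a\ge0$ bounded and measurable.

In terms of the elastic stress $p$ and the velocity $v$, both systems read
$$\partial_t(p,v)=\mathcal A(p,v):=\big(c\nabla v,\ \operatorname{div}(p+a\nabla v)\big).$$
Here $c=1$ for (KV), and $(a,c)=(1_{\Omega_f},1_{\Omega_s})$ for (HW). This makes sense for any measurable partition of $\Omega$. We use the $L^2$ norm on
$$\mathcal H=\overline{c\nabla H^1_0}\times L^2,\qquad D(\mathcal A)=\{(p,v)\in\mathcal H: v\in H^1_0,\ \operatorname{div}(p+a\nabla v)\in L^2\}.$$
We have $\operatorname{Re}\langle\mathcal AU,U\rangle=-\int a|\nabla v|^2$, and $1-\mathcal A$ is onto by Lax–Milgram. So $\mathcal A$ generates a contraction semigroup. Its decay rate is
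$$\mathsf d(t)=\|e^{t\mathcal A}\mathcal A(1-\mathcal A)^{-2}\|.$$
When $\mathcal A$ is invertible, $\mathsf d(t)$ is comparable to the usual quantity $\|e^{t\mathcal A}\|_{D(\mathcal A)\to\mathcal H}$. This is always the case for (KV), and it is the case for (HW) with a Lipschitz solid $\Omega_s\Subset\Omega$. The energy decays at the square of the rates quoted below.

### 1.2 Previous results

We write GCC for the geometric control condition.

*Heat–wave system.* Zhang and Zuazua [14] proved polynomial decay under GCC. For smooth interfaces, Duyckaerts [10] obtained $t^{-1+\eta}$ under GCC, and Avalos, Lasiecka and Triggiani [1] obtained $t^{-1}$ for an immersed solid. For Lipschitz interfaces, the best result I know is the rate $t^{-1/2}$ of Heymoß [12]. It assumes geometric control and also allows rough conductivities. I know of no rate for rougher interfaces.

*Kelvin–Voigt damping.* For bounded $a$ under GCC, the best known rate is $t^{-1/2}$, due to Burq [5], who remarked that it is unlikely to be optimal. Burq and Sun [6] proved the sharp rate $t^{-1}$ for a piecewise smooth damping that surrounds the elastic region and jumps across a smooth interface. They proved exponential decay under GCC when $a\in C^1$ and $|\nabla a|\le C\sqrt a$ [7]. For the one-dimensional profile $a=x_+^\alpha$, the rate is at least $t^{-(2-\alpha)/(1-\alpha)}$ if $\alpha<1$ [11], and it is exponential if $\alpha\ge1$ [13].

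The paper [6] treats neither (HW) nor measurable coefficients. It mentions Hölder coefficients as an open question.

### 1.3 New results

We use the following multiplier condition, where $\nu$ is the outer normal.

**(M)** There are a nonempty open set $\omega\subset\Omega$ with $\inf_\omega a>0$ and a field $X\in C^\infty(\overline\Omega;\mathbb R^d)$ such that
$$X\cdot\nu\le0\ \text{ on }\partial\Omega,\qquad \xi\cdot DX(x)\xi\ge|\xi|^2\ \text{ for }x\in\Omega\setminus\omega,\ \xi\in\mathbb R^d .$$

If $d=1$, any subinterval can serve as $\omega$. In any dimension, (M) holds if $a$ is bounded below near $\{x\in\partial\Omega:(x-x_0)\cdot\nu\ge0\}$ for some $x_0$: multiply $x-x_0$ by a cutoff vanishing near that set. In particular, it holds for every immersed solid and in the geometry of [6].

For $0\le\alpha<2$ we consider the condition
$$a(y)\le K\big(a(x)+|x-y|^\alpha\big)\qquad(x,y\in\Omega),\tag{H$_\alpha$}$$
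with $K\ge1$. For $\alpha=0$ it says only that $a$ is bounded. Write $C^\alpha=C^{0,\alpha}$ for $0<\alpha\le1$, and $C^\alpha=C^{1,\alpha-1}$ for $1<\alpha<2$. Every nonnegative $a\in C^\alpha(\mathbb R^d)$ satisfies $(\mathrm H_\alpha)$, because $a(y)+a(2x-y)-2a(x)\le C|x-y|^\alpha$. Set
$$\gamma=\gamma(\alpha)=\begin{cases}\frac32(1-\alpha),&0\le\alpha\le\frac23,\\[2pt] \frac{2-\alpha}{2+\alpha},&\frac23\le\alpha<2.\end{cases}$$
For (HW) we always take $\alpha=0$. Each of the three theorems applies to both systems.

**Theorem 1.** *Assume* (M) *and* $(\mathrm H_\alpha)$. *Then*
$$\|(i\lambda-\mathcal A)^{-1}\|\le C|\lambda|^\gamma\quad(\lambda\in\mathbb R,\ |\lambda|\ge1),\qquad \mathsf d(t)\le Ct^{-1/\gamma}.$$
*In particular, under* (M), $\mathsf d(t)\le Ct^{-2/3}$ *for every measurable partition in* (HW) *and every bounded coefficient in* (KV).

**Theorem 2.** *Let $B_0\Subset\Omega$ be any ball, let $0\le\alpha<2$, and let $\varepsilon(t)>0$ tend to $0$ as $t\to\infty$. There is a coefficient $a\ge0$, equal to $1$ outside $B_0$, such that*
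$$\limsup_{t\to\infty}\frac{\mathsf d(t)}{\varepsilon(t)\,t^{-1/\gamma}}=\infty .$$
*It is an indicator function if $\alpha=0$, and it belongs to $C^\alpha(\mathbb R^d)$ if $\alpha>0$.*

These coefficients satisfy both (M) and GCC. So the rate in Theorem 1 cannot be improved for the class, not even by a logarithm. For example, the sharp rate for Lipschitz coefficients is $t^{-3}$. Nonnegative $C^{1,1}(\mathbb R^d)$ functions satisfy the hypothesis of [7]. Hence **$C^{1,1}$ is the exact Hölder threshold at which GCC implies exponential decay for (KV).**

**Theorem 3.** *Assume* (M). *Suppose that $a=0$ outside a set $F\subset\Omega$, that $\inf_Fa>0$, and that $|F\cap B(x,s)|\ge c_0s^d$ for some $c_0>0$, all $x\in F$ and all $0<s\le1$. Then $\mathsf d(t)\le C_\eta t^{-1+\eta}$ for $t\ge1$ and every $\eta>0$.*

This covers Lipschitz interfaces, where it improves the rate $t^{-1/2}$, and fractal ones such as the Koch snowflake.

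For $d\ge2$, condition (M) is stronger than GCC. I do not prove Theorems 1 and 3 under GCC alone.

### 1.4 Method

The key idea of Burq and Sun [6] is that the viscous region is an elliptic problem on its own length scale, and acts on waves as an almost lossless mirror. The elliptic estimate feeds the dissipation into a propagation argument, and waves trapped by the mirror prove optimality.

We adapt both halves of this idea to media with no smooth interface. Their boundary parametrix is replaced by a smoothing operator at a scale below the wavelength. Their single mirror is replaced by many very thin layers placed at the nodes of the stress.

The smoothing uses finite propagation speed, as in Cheeger–Gromov–Taylor [9]. We also use truncated test functions, in the manner of Stampacchia and Boccardo–Gallouët [3]. The idea of placing infinitely many resonant structures in one coefficient comes from Castro–Zuazua [8].

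**Notation.** We write $\|\cdot\|_Y$ for the $L^2(Y)$ norm and $\|\cdot\|=\|\cdot\|_\Omega$. We set
$$Y^s=\{x\in\Omega:\operatorname{dist}(x,Y)<s\},\qquad \Gamma_s=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<s\}.$$
Implicit constants are independent of the frequency, the smoothing scales, the set $Y$ and the solution.

## 2. Reduction to a stationary estimate

By complex conjugation we may take $\lambda>0$. Put $h=1/\lambda$ and
$$P=-\operatorname{div}\big((c+i\lambda a)\nabla\,\cdot\,\big)-\lambda^2:\ H^1_0\to H^{-1}.$$
The equation $(i\lambda-\mathcal A)(p,v)=(f,g)$ is equivalent to
$$Pv=i\lambda g+\operatorname{div}f,\qquad i\lambda p=c\nabla v+f.\tag{1}$$
Moreover,
$$(\operatorname{Re}+\operatorname{Im})\langle Pv,v\rangle=\int(c+\lambda a)|\nabla v|^2-\lambda^2\|v\|^2.\tag{2}$$
Hence $P$ is Fredholm of index $0$. If $Pv=0$, taking imaginary parts gives $a\nabla v=0$. Then $-\Delta v=\lambda^2v$ and $\nabla v=0$ on $\omega$, so $v=0$ by analyticity. Thus $i\lambda$ lies in the resolvent set.

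For small $\lambda$, (2), Poincaré's inequality and $f=cf$ give
$$\|c\nabla v\|^2+\lambda\|\nabla v\|^2\lesssim\|f\|^2+\lambda\|g\|^2.$$
So the resolvent is $O(1/\lambda)$ as $\lambda\to0$.

For large $\lambda$, suppose that for some $M=M(\lambda)\ge1$,
$$\|\nabla u\|+\lambda\|u\|\lesssim M\|Pu\|\qquad(u\in H_0^1,\ Pu\in L^2).\tag{3}$$
Since $P^*\bar u=\overline{Pu}$, duality gives $\|P^{-1}\|_{H^{-1}\to L^2}\lesssim M$. Hence $\|v\|\lesssim M\|(f,g)\|$ in (1). Then (2) gives $\|\nabla v\|\lesssim\lambda M\|(f,g)\|$. Therefore $\|(i\lambda-\mathcal A)^{-1}\|\lesssim M$.

We use the following result on bounded semigroups on Hilbert space. A resolvent bound $O(|\lambda|^\gamma)$ at infinity implies $\mathsf d(t)=O(t^{-1/\gamma})$ in each of two cases:

- The imaginary axis contains no spectrum [4, Theorem 2.4].
- The only spectral point on that axis is $0$, the resolvent is $O(1/|\lambda|)$ there, and $\gamma\ge1$ [2, Theorem 8.4].

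The second case can occur only for (HW), where our exponents exceed $1$. It therefore suffices to prove (3), with $M=\lambda^\gamma$ for Theorem 1 and $M=\lambda^{1+\eta}$ for Theorem 3.

Fix a large $\lambda$ and $0\ne u\in H^1_0$ with $g=Pu\in L^2$. Define
$$\mathcal E=\|\nabla u\|^2+\lambda^2\|u\|^2,\qquad D=\lambda^2\!\int a|\nabla u|^2,\qquad \sigma=(c-1+i\lambda a)\nabla u.$$
In both systems $|\sigma|\le2\lambda a|\nabla u|$, and
$$(-\Delta-\lambda^2)u=g+\operatorname{div}\sigma.\tag{4}$$
Since $D=\lambda\operatorname{Im}\langle g,u\rangle$, we have
$$D\le\|g\|\mathcal E^{1/2},\qquad \|\sigma\|_Y^2\le4D\sup_Ya,\qquad \int|\sigma||\nabla u|\le2hD.\tag{5}$$

## 3. Smoothing below the wavelength

Let $L$ be the square root of the Dirichlet Laplacian $-\Delta$. Choose an even function $0\le\rho\in C_c^\infty(-\frac14,\frac14)$ of integral $1$. Let $\varphi(t)=\int\rho(\tau)\cos(t\tau)\,d\tau$, so that $\varphi\ge\frac12$ on $[0,1]$. Set
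$$\Phi_s=\varphi(sL)/\varphi(s\lambda),\qquad 0<s\le h.$$

**Lemma 4.** *For every measurable $Y\subset\Omega$:*

(a) *If $q\in L^2$, then* $\|\nabla\Phi_sq\|_Y\lesssim s^{-1}\|q\|_{Y^s}$ *and* $|\nabla^k\Phi_sq(x)|\lesssim_k s^{-k-d/2}\|q\|_{\Omega\cap B(x,s)}$.

(b) *If $q\in H_0^1$, then* $\|\nabla\Phi_sq\|_Y\lesssim\|\nabla q\|_{Y^s}$.

(c) $\|\nabla(u-\Phi_su)\|_Y\lesssim\|\sigma\|_{Y^s}+s\|g\|$.

(d) $\|\nabla^2(\Phi_s-\Phi_{s/2})u\|_Y\lesssim s^{-1}\|\sigma\|_{Y^s}+\|g\|$.

(e) *Outside $\Gamma_{s/2}$, the operator $\Phi_s$ is convolution with a kernel of size $O(s^{-d})$ supported in $B(0,s/4)$.*

*Proof.* Let $\psi$ be even, integrable on $\mathbb R$, and entire of exponential type at most $1/4$. By the Paley–Wiener theorem,
$$\psi(sL)=\frac1{2\pi}\int_{|t|\le1/4}\hat\psi(t)\cos(stL)\,dt.$$
By finite propagation speed, $\psi(sL)$ enlarges supports by at most $s/4$. By duality, so does $\psi(sL)\operatorname{div}$. The spectral theorem, elliptic regularity and $\|L^{-1}\operatorname{div}\|\le1$ then give
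$$\|\nabla^k\psi(sL)\operatorname{div}^jq\|_Y\lesssim s^{-k-j}\sup_t|t^{k+j}\psi(t)|\ \|q\|_{Y^s},\qquad j=0,1.\tag{6}$$
Taking $\psi=\varphi$ proves (a). For the pointwise bound we also use $\|q\|_\infty\lesssim s^{-d/2}(\|q\|+s^m\|q\|_{H^m})$ with $m>d/2$. Part (e) follows from finite propagation speed and the Euclidean formula for the kernel.

For $0\le\mu\le1$ put
$$\psi_\mu(t)=\frac{1-\varphi(t)/\varphi(\mu)}{t^2-\mu^2},\qquad \tilde\psi_\mu(t)=\frac{\varphi(t)/\varphi(\mu)-\varphi(t/2)/\varphi(\mu/2)}{t^2-\mu^2}.$$
The numerators are entire functions of $t^2$ that vanish at $t^2=\mu^2$. So both quotients are entire of type at most $1/4$. Uniformly in $\mu$, we have $|\psi_\mu|\lesssim(1+t^2)^{-1}$ and $|\tilde\psi_\mu|\lesssim(1+t^2)^{-2}$. Using (4),
$$\begin{aligned}\varphi(sL)q&=q+s^2\psi_0(sL)\operatorname{div}\nabla q,\\ u-\Phi_su&=s^2\psi_{s\lambda}(sL)(g+\operatorname{div}\sigma),\\ (\Phi_s-\Phi_{s/2})u&=s^2\tilde\psi_{s\lambda}(sL)(g+\operatorname{div}\sigma).\end{aligned}$$
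Now (6) gives (b), (c) and (d). ∎

Fix a scale $r=2^{-n}h\ge h^2$, with $n\ge0$ an integer, and put
$$\ell=\lambda r,\qquad w=\Phi_ru,\qquad z=\Phi_hu.$$
Both $w$ and $z$ are smooth on $\overline\Omega$ and vanish on $\partial\Omega$. Given $k\ge3$, define on $\mathbb R^d$
$$N(x)=C_k\Big(\lambda^{d+2}\int_\Omega e^{-\lambda|x-y|}|u(y)|^2dy\Big)^{1/2}.$$
If $C_k$ is large, Lemma 4(a) and differentiation give
$$|\nabla^jz|\le\lambda^{j-1}N\quad(j\le k),\qquad|\nabla N|\le\lambda N.\tag{7}$$
The integral of $e^{-\lambda|x-y|}$ over $\partial\Omega$, or over a nearby parallel hypersurface, is $O(\lambda^{1-d})$. Fubini's theorem therefore gives
$$\int_{\mathbb R^d}N^2\lesssim\mathcal E,\qquad\int_{\partial\Omega}N^2\lesssim\lambda\mathcal E,\qquad\int_{\Gamma_{2r}}N^2\lesssim\ell\,\mathcal E.\tag{8}$$

**Lemma 5.** *Assume* (M). *Let $G=\nabla\Phi_r(X\cdot\nabla w)$ and $\mathcal B^2=\int_{\partial\Omega}|X\cdot\nu||\partial_\nu w|^2$. Then*
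$$\mathcal E+\mathcal B^2\lesssim D+\|g\|^2+\int|\sigma||G|.$$

*Proof.* Put $W=X\cdot\nabla w+\frac12(\operatorname{div}X)w$. The Rellich identity reads
$$\operatorname{Re}\langle(-\Delta-\lambda^2)w,W\rangle=\operatorname{Re}\int\sum_{j,k}\partial_jX_k\,\partial_jw\,\partial_k\bar w+\tfrac12\mathcal B^2+\tfrac12\operatorname{Re}\int\bar w\,\nabla\operatorname{div}X\cdot\nabla w.$$
By (4), the left side equals $\operatorname{Re}\big(\langle\Phi_rg,W\rangle-\langle\sigma,\nabla\Phi_rW\rangle\big)$. Apply Lemma 4(b) to $(\operatorname{div}X)w$ and use (5). This shows that the left side is at most
$$\int|\sigma||G|+C(D^{1/2}+\|g\|)\mathcal E^{1/2}.$$

On the right, the last term is $O(h\mathcal E)$. By Lemma 4(c), replacing $w$ by $u$ in the first term costs $O((D^{1/2}+\|g\|)\mathcal E^{1/2})$. By (M), the resulting term is at least $\|\nabla u\|^2-Ch^2D$. Finally, the real part of $\langle Pu,u\rangle$ gives $\lambda^2\|u\|^2\le\|\nabla u\|^2+\|g\|\|u\|$. Young's inequality completes the proof. ∎

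## 4. The upper bounds

### Proof of Theorem 1

Set $\kappa=r^\alpha$ and $Z=\{x\in\Omega:a(x)\le8K\kappa\}$. Define
$$M=\frac1\ell+\frac\kappa r+\lambda^2\ell\kappa,\qquad \mathcal R=\lambda(\ell\mathcal E)^{1/2}+\frac{\kappa^{1/2}+h\kappa^{-1/2}}{r}D^{1/2}+\ell^{-1/2}\|g\|.$$
By (5), $\|\sigma\|_Z\lesssim(\kappa D)^{1/2}$. Hence
$$\|\sigma\|_Z\,\mathcal R\lesssim(MD\mathcal E)^{1/2}+MD+\|g\|^2.\tag{9}$$
Also $\mathcal E^{1/2}\le\mathcal R$, since $r\ge h^2$. We now estimate $\int|\sigma||G|$.

**Step 1: the region where $a$ is large.** Let $x\notin Z$ and $|x-y|<2r$. Then $(\mathrm H_\alpha)$ gives
$$a(x)/(2K)\le a(y)\le2Ka(x).$$
Let $Y_j=\{x\notin Z:2^j\le a(x)<2^{j+1}\}$. On $Y_j^{2r}$ we have $a\asymp2^j$, so these enlarged sets have bounded overlap. By Lemma 4(a,b), $\|G\|_{Y_j}\lesssim r^{-1}\|\nabla u\|_{Y_j^{2r}}$. Summing over $j$ gives $\int_{\Omega\setminus Z}a|G|^2\lesssim r^{-2}h^2D$. By Cauchy–Schwarz,
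$$\int_{\Omega\setminus Z}|\sigma||G|\lesssim D/\ell.\tag{10}$$
Since $a\ge\kappa$ on $(\Omega\setminus Z)^r$, Lemma 4(b) also gives
$$r^{-1}\|\nabla w\|_{\Omega\setminus Z}\lesssim r^{-1}h\kappa^{-1/2}D^{1/2}\le\mathcal R.\tag{11}$$

**Step 2: comparison of $u$, $w$ and $z$ near $Z$.** For $s\ge r$ we have $a\lesssim s^\alpha$ on $Z^{3s}$. Thus $\|\sigma\|_{Z^{3s}}\lesssim s^{\alpha/2}D^{1/2}$. Sum Lemma 4(d) over $s=2r,4r,\dots,h$. Because $\alpha<2$, we have $\sum s^{\alpha/2-1}\lesssim\kappa^{1/2}/r$. The number of terms is $n\lesssim\ell^{-1/2}$. Using also Lemma 4(c), we obtain
$$\|\nabla^2(w-z)\|_{Z^{3r}}+r^{-1}\|\nabla(u-w)\|_Z\lesssim\mathcal R.\tag{12}$$

**Step 3: the boundary layer.** By Lemma 4(a),
$$\|G\|_{Z\cap\Gamma_r}\lesssim r^{-1}\|X\cdot\nabla w\|_{Z^r\cap\Gamma_{2r}}.$$
Each point of $Z^r\cap\Gamma_{2r}$ lies on an open normal segment of length $2r$ issuing from $\partial\Omega$, and this segment is contained in $Z^{3r}$. On $\partial\Omega$ we have $X\cdot\nabla w=(X\cdot\nu)\partial_\nu w$. Integrating along these segments, and using (7), (8) and (12), gives
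$$\|G\|_{Z\cap\Gamma_r}\lesssim r^{-1/2}\mathcal B+\|\nabla(X\cdot\nabla w)\|_{Z^{3r}\cap\Gamma_{2r}}\lesssim r^{-1/2}\mathcal B+\mathcal R.\tag{13}$$

**Step 4: the interior.** Let $x\in Z\setminus\Gamma_r$. By Lemma 4(e), $|G(x)|$ is at most a constant times the average of $|\nabla w|+|\nabla^2w|$ over $B(x,r)$. On this ball, (7) gives $|\nabla^2z-\nabla^2z(x)|\lesssim\lambda\ell N(x)$. By (8) and (12), we conclude that
$$|G|\lesssim|\nabla^2z|+G_1\ \text{ on }Z\setminus\Gamma_r,\qquad\|G_1\|_{Z\setminus\Gamma_r}\lesssim\mathcal R.\tag{14}$$

**Step 5: truncation.** This is the main step. We claim that
$$|\nabla^2z|\lesssim r^{-1}|\nabla u|+G_2\ \text{ on }Z,\qquad\|G_2\|_Z\lesssim\mathcal R.\tag{15}$$
Let $f$ be the real or imaginary part of some $\partial_jw$, and let $f_0$ be the same part of $\partial_jz$. Put $\Sigma=\{|f|<\ell N\}$. By (7),
$$|\nabla f_0|\le\lambda N\le|f|/r\quad\text{outside }\Sigma.\tag{16}$$
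Define the Lipschitz functions
$$T=\max\big(-\ell N,\min(f,\ell N)\big),\qquad\zeta=\big(1-\operatorname{dist}(\cdot,Z)/r\big)_+,$$
and set $I=\|\zeta\nabla f_0\|_\Sigma$. Green's formula gives
$$\int\zeta^2\nabla T\cdot\nabla f_0=\int_{\partial\Omega}\zeta^2T\partial_\nu f_0-\int\zeta^2T\Delta f_0-2\int\zeta T\,\nabla\zeta\cdot\nabla f_0.$$

On $\Sigma$ we have $\nabla T=\nabla f$. Almost everywhere else, $|\nabla T|\le\ell\lambda N$. By (7), (8) and (12), the left side is therefore at least $I^2-C\mathcal RI-C\lambda^2\ell\mathcal E$.

Since $|T|\le\ell N$, the first two terms on the right are $O(\lambda^2\ell\mathcal E)$ by (7) and (8).

In the last term, $|T|\le|f|$ and $|\nabla\zeta|\le1/r$, and $\nabla\zeta=0$ almost everywhere on $Z$. Split the integral over $\Sigma$ and its complement. By (16) and (11), this term is at most
$$2r^{-1}\|f\|_{\Omega\setminus Z}\big(I+r^{-1}\|f\|_{\Omega\setminus Z}\big)\lesssim\mathcal RI+\mathcal R^2.$$

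Thus $I^2\lesssim\mathcal RI+\mathcal R^2$, and so $\|\nabla f_0\|_{Z\cap\Sigma}\le I\lesssim\mathcal R$. On $Z\setminus\Sigma$ we use (16), the bound $|f|\le|\nabla u|+|\nabla(u-w)|$, and (12). Summing over the $2d$ choices of $f$ proves (15).

**Step 6: conclusion.** By (5), $r^{-1}\int|\sigma||\nabla u|\le2D/\ell$. Combining Lemma 5 with (9), (10) and (13)–(15) gives
$$\mathcal E+\mathcal B^2\lesssim MD+\|g\|^2+(MD)^{1/2}(\mathcal E^{1/2}+\mathcal B).$$
Hence $\mathcal E\lesssim MD+\|g\|^2$. Since $D\le\|g\|\mathcal E^{1/2}$, estimate (3) holds with
$$M=\frac1{\lambda r}+r^{\alpha-1}+\lambda^3r^{1+\alpha}.$$

If $\alpha\le2/3$, take $r\asymp\lambda^{-3/2}$. The three terms then have orders $\lambda^{1/2}$, $\lambda^\gamma$ and $\lambda^\gamma$.

If $\alpha\ge2/3$, take $r\asymp\lambda^{-4/(2+\alpha)}$. They then have orders $\lambda^\gamma$, $\lambda^{4(1-\alpha)/(2+\alpha)}$ and $\lambda^\gamma$.

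In both cases $M\asymp\lambda^\gamma$. ∎

### Proof of Theorem 3

Let $0<\eta<1$. Take $\ell\asymp h^\eta$ and an integer $k\ge2/\eta$, and use (7) with derivatives up to order $k+1$.

Let $x\in F$. On $\Omega\cap B(x,2r)$, the function $\nabla z$ differs from its Taylor polynomial $Q$ of degree $k-1$ at $x$ by $O(\ell^kN(x))$. Near $\partial\Omega$, this uses that nearby points are joined in $\Omega$ by curves of length comparable to their distance.

The Remez inequality says that, for polynomials of fixed degree, the $L^2$ norm on a ball is controlled by the $L^2$ norm on any subset whose relative measure is bounded below. Hence $\|Q\|_{B(x,2r)}\lesssim\|Q\|_{F\cap B(x,r)}$. Summing squares over a maximal $r$-separated subset of $F$ gives
$$\|\nabla z\|_{F^r}\lesssim\|\nabla z\|_F+\ell^k\mathcal E^{1/2}.$$
We have $\|\nabla u\|_F\lesssim hD^{1/2}$. By Lemma 4(c), both $\|\nabla(u-z)\|$ and $\|\nabla(u-w)\|$ are $O(D^{1/2}+h\|g\|)$. Since $\sigma=0$ outside $F$, Lemma 4(a) yields
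$$\int|\sigma||G|\lesssim r^{-1}D^{1/2}\|\nabla w\|_{F^r}\lesssim r^{-1}D^{1/2}\big(D^{1/2}+h\|g\|+h^2\mathcal E^{1/2}\big).$$
As $r\ge h^2$, Lemma 5 gives $\mathcal E\lesssim D/r+\|g\|^2$. So (3) holds with $M=\lambda^{1+\eta}$. ∎

## 5. Optimality

**Proposition 6.** *Fix $0\le\alpha<2$ and $0<R\le1$. For every large $\lambda$ there are a coefficient $a_\lambda\ge0$ and a function $0\ne u\in H^1(\mathbb R^d)$, both compactly supported in $B(0,R)$, such that*
$$\|Pu\|_{\mathbb R^d}\le C_R\,\lambda^{1-\gamma}\|u\|_{\mathbb R^d}.$$
*If $\alpha=0$, then $a_\lambda$ is an indicator function, and the statement holds for each of the two systems. If $\alpha>0$, then $\|a_\lambda\|_{C^\alpha}$ is bounded independently of $R$ and $\lambda$.*

*Proof.* Constants and $o(1)$ terms may depend on $R$ unless stated otherwise. Put
$$\ell=h^{\min(1/2,\gamma)},\qquad\beta=\lambda(\ell h)^\alpha,\qquad\delta=h^\gamma.$$
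A direct computation shows that $\beta>1$ exactly when $\alpha<2/3$, and that
$$\min(\beta,1)\,\ell^2=h,\qquad\ell/\max(\beta,1)=\delta.\tag{17}$$

**Step 1: the radial equation.** Let $\Lambda\in[\lambda R/2,3\lambda R/4]$ be a parameter. We use the inward variable $s=\Lambda-\lambda|x|$. The sphere $|x|=R/4$ corresponds to $s_*=\Lambda-\lambda R/4$. For a radial function $y(s)$, the equation $Py=0$ becomes
$$y'=(1-b)\tau,\qquad\tau'=-y+q\tau,\tag{18}$$
where
$$b=b_1+ib_2=1-\frac1{c+i\lambda a},\qquad q=\frac{d-1}{\Lambda-s}.$$
On $R/8\le|x|\le R$ we have $0\le q\lesssim h$ and $\int q\,ds\lesssim1$.

Write $E=|y|^2+|\tau|^2$, $\bar y\tau=S+iJ$ and $j=J/E$. Then
$$E'=-2b_1S+2b_2J+2q|\tau|^2,\qquad J'=b_2|\tau|^2+qJ.\tag{19}$$
While $|j|\le1/4$, define a continuous Prüfer angle $\theta$ by
$$V:=|y|^2-|\tau|^2-2iS=E\sqrt{1-4j^2}\,e^{2i\theta}.$$
By (18), $V'=2iV+O(|b||\tau|E^{1/2}+qE)$. Hence
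$$\theta'=1+O(|b||\tau|E^{-1/2}+q).\tag{20}$$
The definition of $\theta$ also gives
$$\frac{|\tau|^2}E=\frac{1-\sqrt{1-4j^2}}2+\sqrt{1-4j^2}\,\sin^2\theta,\qquad-\frac SE=\frac{\sqrt{1-4j^2}}2\sin2\theta.\tag{21}$$

**Step 2: the layers.** Let $\chi(\xi)=(4\xi(1-\xi))^\alpha$ on $(0,1)$, and $\chi=0$ elsewhere. A *layer of type $m$* starting at $s_k$ is the interval $0<\xi<m\ell$, where $\xi=s-s_k$, with coefficient
$$a=(\ell h)^\alpha\chi\big(\xi/(m\ell)\big).$$
Outside the layers we put $a=0$, so that $b=0$ there. Inside a layer,
$$b=\frac{\beta^2\chi^2+i\beta\chi}{1+\beta^2\chi^2}\ \text{ for (KV)},\qquad b=1+\frac i\beta\ \text{ for (HW)}.$$
In both cases $|b|\le2$, $b_1,b_2\ge0$, and
$$b_1+b_2\ge\min(\beta\chi,1),\qquad b_2\le\min\big(\beta\chi,1/(\beta\chi)\big).$$
If $\beta>1$, then $\alpha<2/3$, so $1/\chi$ is integrable on $(0,1)$. By (17), a layer of type $m$ therefore satisfies
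$$\int(b_1+b_2)\xi\,d\xi\gtrsim m^2h,\qquad\int b_2\xi^2\,d\xi\lesssim m^3h\delta.\tag{22}$$

Let $m_*=\lceil\log^2\lambda\rceil$. We place the layers in stages $m=m_*,m_*-1,\dots,1$, in that order. Stage $m$ consists of $\lfloor R\lambda/(100m^2)\rfloor$ layers of type $m$. By (22), there is $c_1=c_1(R)>0$ such that
$$\int_{\text{stage }m}(b_1+b_2)\xi\ge c_1,\qquad\int_{\text{stage }m}b_2\xi^2\lesssim m\delta.\tag{23}$$
The positions of the layers are chosen while solving (18). Start with $(y,\tau)(0)=(1,i\delta)$ and $\theta(0)=0$. Layer number $k=0,1,\dots$ starts at the first point $s_k$ where $\theta=k\pi$. By (19), $J>0$ throughout.

**Step 3: small flux.** We argue by continuity, assuming that $j\le\ell^{1/2}$ up to the current point.

Each layer has length at most $m_*\ell=o(1)$. So (20) and (21) give $|\tau|^2/E=o(1)$ in the layers, and then $\theta'=1+o(1)$ everywhere. Thus the layers are disjoint and $s_{k+1}-s_k\le2\pi$. There are at most $R\lambda/50$ layers, so they all lie in $[0,s_*)$.

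In layer $k$ we have $\theta-k\pi=(1+o(1))\xi$. Hence (21) gives
$$\tfrac12(\xi^2+j^2)\le|\tau|^2/E\le\tfrac32(\xi^2+j^2),\qquad-S/E\ge\xi/2.\tag{24}$$
By (19), (24) and the inequality $-j^2/2\le\xi^2/2-\xi j$,
$$\begin{aligned}j'&\le b_2\big(\tfrac32\xi^2-\tfrac12j^2\big)-b_1\xi j+qj\\ &\le2b_2\xi^2-(b_1+b_2)\xi j+qj.\end{aligned}\tag{25}$$
Outside the layers, $j'\le qj$.

Drop the negative term in (25). Gronwall's inequality and (23) give $j\lesssim m_*^2\delta=o(\ell^{1/2})$. This closes the continuity argument on all of $[0,s_*]$.

Now keep the negative term. The contribution of stage $m$ is damped by the $m-1$ later stages, so
$$j(s_*)\lesssim\delta+\sum_{m\ge1}m\delta\,e^{-c_1(m-1)}\lesssim\delta.\tag{26}$$

**Step 4: large amplitude.** In a layer, (19) and (24) give
$$(\log E)'\ge b_1\xi,\qquad(\log J)'\ge b_2\frac{\xi^2+j^2}{2j}\ge b_2\xi.$$
Both $E$ and $J$ are nondecreasing elsewhere. With $E_*=E(s_*)$, (23) yields $E_*^2\ge E_*J(s_*)\ge\delta e^{c_1m_*}$. So $E_*$ grows faster than any power of $\lambda$. In particular, $\delta E_*^{1/2}\ge1$ for large $\lambda$.

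**Step 5: matching.** Let $u_0$ be a nonzero, real, smooth radial solution of $(\Delta+\lambda^2)u_0=0$ in $\mathbb R^d$. Normalize it so that its data $(y,\tau)$ at $|x|=R/4$ are $(\cos\theta_*,-\sin\theta_*)$. The angle $\theta_*$ does not depend on $\Lambda$.

Since $\theta'\ge1/2$, each $s_k$ depends continuously on $\Lambda$, by induction on $k$. Hence so does
$$\theta(s_*)=(1+o(1))(\Lambda-\lambda R/4).$$
By the intermediate value theorem, we can choose $\Lambda$ so that $\theta(s_*)\in\theta_*+\pi\mathbb Z$. Decompose
$$(y,\tau)(s_*)=A(\cos\theta_*,-\sin\theta_*)+A'(\sin\theta_*,\cos\theta_*).$$
Then $|A|^2+|A'|^2=E_*$. The definition of $\theta$ and (26) give
$$|A'|^2=\tfrac12E_*\Big(1-\sqrt{1-4j(s_*)^2}\Big)\lesssim\delta^2E_*.$$

Extend $y$ to $R/8\le|x|\le R$ by solving (18) with $b=0$. Where $b=0$, every solution satisfies $0\le E'\le2qE$, so its size changes by a bounded factor. Consequently,
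$$\begin{aligned}|y|+h|\nabla y|&\lesssim1&&\text{on }3R/4\le|x|\le R,\\ |y-Au_0|+h|\nabla(y-Au_0)|&\lesssim|A'|&&\text{on }R/8\le|x|\le R/4.\end{aligned}$$
Take a smooth radial cutoff $\chi_1$, compactly supported in $R/8<|x|<R$ and equal to $1$ on $R/4\le|x|\le3R/4$. Set
$$u=\chi_1y+(1-\chi_1)1_{\{|x|<R/4\}}Au_0.$$
Then $Pu=-[\Delta,\chi_1](y-Au_0)$ on the inner annulus, $Pu=-[\Delta,\chi_1]y$ on the outer annulus, and $Pu=0$ elsewhere. Therefore
$$\|Pu\|_{\mathbb R^d}\lesssim\lambda(|A'|+1)\lesssim\lambda\delta E_*^{1/2}.$$
On the inner annulus, $u=Au_0+O(|A'|)$. There $u_0=E_0^{1/2}\cos\theta_0$, with $E_0\asymp1$ and $\theta_0'=1+O(h)$. Hence $\|u\|_{\mathbb R^d}\gtrsim E_*^{1/2}$, which proves the stated inequality.

**Step 6: regularity.** If $\alpha=0$, the coefficient is an indicator function. Let $\alpha>0$, so that $\chi\in C^\alpha(\mathbb R)$.

In the variable $|x|$, each layer has height $(\ell h)^\alpha$ and width at least $\ell h$. Its top-order Hölder seminorm is therefore at most that of $\chi$. A sum of functions with disjoint supports has seminorm at most twice the largest individual seminorm.

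As $\lambda\to\infty$, we have $\|a_\lambda\|_\infty\to0$, and also $\|\nabla a_\lambda\|_\infty\to0$ if $\alpha>1$. So passing from the variable $|x|$ to $x$ adds only $o(1)$ to this bound. The resulting bound is independent of $R$ once $\lambda$ is large. ∎

### Proof of Theorem 2

Choose balls $B_1,B_2,\dots$ with disjoint closures inside the concentric ball $\frac12B_0$. In $B_n$, place the coefficient of Proposition 6 at a frequency $\lambda_n$ to be chosen. Let $a$ be the sum of these coefficients and of a function $a_0\ge0$ that vanishes on $\frac12B_0$ and equals $1$ outside $B_0$.

If $\alpha=0$, take $a_0=1_{\mathbb R^d\setminus B_0}$. If $\alpha>0$, take $a_0$ smooth. For rapidly increasing $\lambda_n$, the series then converges uniformly, and in $C^1$ if $\alpha>1$. Its terms have disjoint supports and bounded seminorms, so $a\in C^\alpha(\mathbb R^d)$.

The quasimode $u_n$ is supported in $B_n$, so $Pu_n$ is unaffected by the other terms of $a$. We have
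$$(i\lambda_n-\mathcal A)(c\nabla u_n,\,i\lambda_nu_n)=(0,Pu_n).$$
After normalization we obtain $U_n\in D(\mathcal A)$ with
$$\|U_n\|=1,\qquad\|(i\lambda_n-\mathcal A)U_n\|\le\eta_n:=C_n\lambda_n^{-\gamma}.$$
The constant $C_n$ depends on the radius of $B_n$, but not on $\lambda_n$.

Put $t_n=1/(2\eta_n)$. Duhamel's formula gives $\|e^{t_n\mathcal A}U_n\|\ge1/2$. Also
$$(1-\mathcal A)^{-1}U_n=(1-i\lambda_n)^{-1}U_n+O(\eta_n/\lambda_n).$$
Since $\mathcal A(1-\mathcal A)^{-2}=(1-\mathcal A)^{-2}-(1-\mathcal A)^{-1}$, it follows that
$$\mathcal A(1-\mathcal A)^{-2}U_n=-(1-i\lambda_n)^{-1}U_n+O(\eta_n/\lambda_n+\lambda_n^{-2}),$$
with absolute constants. For large $\lambda_n$ we therefore have
$$\mathsf d(t_n)\ge\frac1{4\lambda_n}=\tfrac14(2C_n)^{-1/\gamma}\,t_n^{-1/\gamma}.$$
Finally, choose $\lambda_n$ so large that $t_n\ge n$ and $n\,\varepsilon(t_n)\le\frac14(2C_n)^{-1/\gamma}$. Then $\mathsf d(t_n)\ge n\,\varepsilon(t_n)\,t_n^{-1/\gamma}$. ∎
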